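\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Rm}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\tps}{\mathrm t}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nO}[2]{\|#1\|_{L^{#2}(\Omega)}}

\title{Complex Gaussianity of long-distance wave beams\\ by a martingale argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
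\maketitle

\begin{abstract}
A broad wave beam that travels far through a weakly random medium turns into speckle. For the It\^o-Schr\"odinger model in the scintillation regime, Bal and Nair proved that the limiting field is complex Gaussian by analyzing its moments of all orders. We give a short proof of this result under weaker hypotheses. The field at a point is the final value of a martingale, and one variance inequality shows that the bracket of this martingale is almost deterministic. No moment equation of order higher than two and no diagrammatic expansion is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coherent light that has been scattered many times forms a grainy intensity pattern called speckle. In the standard physical description \cite{Goodman}, the underlying field is a {\em circularly symmetric complex Gaussian} process, so that the intensity is exponentially distributed and has a standard deviation equal to its mean. Deriving this description from a wave equation is delicate because the field depends nonlinearly on the medium. Bal and Nair \cite{BN} obtained such a derivation for broad beams in the {\em scintillation}, or weak-coupling, scaling of the It\^o-Schr\"odinger equation. The purpose of this paper is to give a simpler proof of their theorem.

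The It\^o-Schr\"odinger equation models paraxial propagation in a medium that is white along the axis of the beam. Its solutions were constructed in \cite{DP}, and a derivation from the wave equation is given in \cite{GS09}. The scintillation scaling contains two regimes. In the {\em kinetic} regime the optical depth is of order one, a coherent field survives, and the fluctuations about it become Gaussian. In the {\em diffusive} regime the optical depth diverges, the coherent field disappears, and the speckle is fully developed. We treat both by the same argument.

\medskip

Earlier results for broad beams rest on the closed equations satisfied by the moments of the field. Garnier and S{\o}lna \cite{GS14,GS16} verified the Gaussian summation rule up to order four in the kinetic regime. Bal and Nair \cite{BN} established it at every order, with an error small enough to reach the diffusive regime. They later extended the moment approach to partially coherent sources, to media that are not white, and to several frequencies \cite{BNpc,BNpar,BNmem}. A Gaussian limit for mixing potentials is announced in \cite{Waves}.

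For narrow beams in the kinetic regime, the phase-compensated Fourier transform of the field has a Gaussian limit. This was shown by moments in \cite{BKR}, and by a martingale central limit theorem by Gu and Komorowski \cite{GK}. The latter work is the closest to ours in method. It reduces Gaussianity to the convergence of a bracket (quadratic variation), and then controls the bracket by a diagrammatic expansion of fourth moments.

\medskip

We take the reduction to a bracket from \cite{GK} and carry it out in the physical variables. There the bracket is a quadratic form of the field with a small operator norm, because it averages the field over a large region. Our main observation, Lemma \ref{lem:var}, is that {\em every} such quadratic form is self-averaging, whatever phases it contains. That lemma is an inequality of Poincar\'e type, and two earlier ideas lie behind its use here. Black, Drogin and Hern\'andez \cite{BDH} replaced diagrams by the Poincar\'e inequality and dispersive $L^p$ bounds in their study of the Anderson model. Proving a central limit theorem by applying the Poincar\'e inequality to a random variance is the principle of the second order Poincar\'e inequalities of \cite{Chatterjee,NPR}. No result of these papers is used below. We rely only on textbook stochastic calculus, namely It\^o's formula in a Hilbert space, the stochastic Fubini theorem and the Burkholder-Davis-Gundy (BDG) inequality \cite{GM}, and on Kolmogorov's criterion for tightness.

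\medskip

Section \ref{sec:process} describes the model and states the results. Section \ref{sec:moments} introduces the martingale and computes the first two moments. Gaussianity is proved in section \ref{sec:bracket}. Section \ref{sec:final} deduces the limit theorems and compares the argument with earlier ones.

\section{Wave model and main results}\label{sec:process}

\paragraph{It\^o-Schr\"odinger equation in the scintillation scaling.}
Let $d\ge1$ and $k_0>0$. Let $B$ be a real centered Gaussian field on $[0,\infty)\times\Rm^d$ with $\E B(z,x)B(z',y)=\min(z,z')R(x-y)$. The wave field $u^\eps(z,x)$ is the $L^2(\Rm^d)$-valued mild solution of the It\^o equation
\begin{equation}\label{eq:IS}
 du^\eps=\frac{i\eta}{2k_0\eps}\Delta_xu^\eps\,dz-\frac{k_0^2R(0)}{8\eta^2}u^\eps\,dz+\frac{ik_0}{2\eta}u^\eps\,dB
\end{equation}
with incident beam
\begin{equation}\label{eq:u0}
 u^\eps(0,x)=u_0^\eps(x)=\sum_{\sm=1}^\sM\sff_\sm(\eps^\beta x)e^{i\sk_\sm\cdot x}.
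\end{equation}
Here $\beta\ge1$, the $\sff_\sm$ are Schwartz functions, and the $\sk_\sm\in\Rm^d$ are distinct. The kinetic regime is $\eta=1$, with $0<\eps\le1$. The diffusive regime is $\eta^{-1}=\ln\ln\eps^{-1}$, with $0<\eps\le e^{-e}$ so that $\eta\le1$. We write $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

\begin{hypothesis}[Covariance of the medium]\label{hyp:R}\rm
The covariance $R$ is continuous and integrable, with $R(0)>0$. Thus $R$ is even, $0\le\hat R\in L^1\cap L^\infty$, and $R$ vanishes at infinity. In the diffusive regime, $R$ is also twice differentiable at $0$, with $\Gamma=\nabla^2R(0)$ negative definite.
\end{hypothesis}

This hypothesis is in force throughout. It omits three conditions of \cite[Hypothesis 2.1]{BN}: an integrable radial majorant for $\hat R$, the integrability of $R$ along lines, and a decay rate for $\hat R$ when $d\ge3$.

\paragraph{Rescaled field and limiting covariances.}
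For $z>0$ and $r,x_1,\dots,x_N\in\Rm^d$, set
\[
 \phi^\eps(z,r,x)=u^\eps(z,\eps^{-\beta}r+\eta x),\qquad
 \Phi^\eps=\big(\phi^\eps(z,r,x_j)\big)_{1\le j\le N}.
\]
Section \ref{sec:mart} provides a version of $u^\eps(z,\cdot)$ that is defined at every point. For $\tau,\theta\in\Rm^d$, let
\begin{equation}\label{eq:K}
\begin{aligned}
 K_\eta(\tau,\theta)&=\exp\Big(\frac{k_0^2}{4\eta^2}\int_0^z\big[R\big(\eta(\tau+\tfrac{s\theta}{k_0})\big)-R(0)\big]ds\Big),\\
 K_0(\tau,\theta)&=\exp\Big(\frac{k_0^2}{8}\int_0^z(\tau+\tfrac{s\theta}{k_0})^\tps\,\Gamma\,(\tau+\tfrac{s\theta}{k_0})\,ds\Big).
\end{aligned}
\end{equation}
Then $0<K_\eta\le1$, and $K_\eta\to K_0$ locally uniformly in the diffusive regime. Put $b=1$ if $\beta=1$ and $b=0$ if $\beta>1$. The kinetic and diffusive covariances are, respectively,
\begin{align}
 \widetilde M_{1,1}(z,r,x,y)&=\sum_{\sm}e^{i\sk_\sm\cdot(x-y)}\int\widehat{|\sff_\sm|^2}(\theta)\,e^{i\theta\cdot(r-bz\sk_\sm/k_0)}\Big[K_1(y-x,b\theta)-e^{-k_0^2R(0)z/4}\Big]\frac{d\theta}{(2\pi)^d},\label{eq:Mkin}\\
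 M_{1,1}(z,r,x,y)&=\sum_{\sm}\int\widehat{|\sff_\sm|^2}(\theta)\,e^{i\theta\cdot r}K_0(y-x,b\theta)\frac{d\theta}{(2\pi)^d}.\label{eq:Mdif}
\end{align}
These are the covariances of \cite[Section 3]{BN}, with the cases $\beta=1$ and $\beta>1$ written together.

\paragraph{Main results.}
A centered Gaussian vector $G$ in $\C^N$ is circularly symmetric if $\E G_jG_l=0$ for all $j,l$. Its law is then determined by the matrix $(\E G_j\overline{G_l})$, which we call its covariance. The first two statements contain Theorems 2.2 and 2.4 and Remark 2.3 of \cite{BN}.

\begin{theorem}[Kinetic regime]\label{thm:kin}
Let $\eta=1$. As $\eps\to0$, $\Phi^\eps-\E\Phi^\eps$ converges in distribution to the circularly symmetric Gaussian vector with covariance $\widetilde M_{1,1}(z,r,x_j,x_l)$. If $u_0^\eps(x)=\sff(\eps^\beta x)$, then also $\E\phi^\eps(z,r,x)\to e^{-k_0^2R(0)z/8}\,\sff(r)$, so that $\Phi^\eps$ itself converges.
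\end{theorem}

\begin{theorem}[Diffusive regime]\label{thm:dif}
Let $\eta^{-1}=\ln\ln\eps^{-1}$. As $\eps\to0$, $\Phi^\eps$ converges in distribution to the circularly symmetric Gaussian vector with covariance $M_{1,1}(z,r,x_j,x_l)$.
\end{theorem}

Both follow from a quantitative estimate that holds in either regime. For polynomial $F$, it gives the Gaussian summation rule of \cite[Corollary 4.15]{BN}, with the same range of exponents as in that paper.

\begin{theorem}[Gaussian approximation]\label{thm:approx}
Let $U=(u^\eps(z,y_j))_{1\le j\le N}$, and let $G$ be the circularly symmetric Gaussian vector with the same covariance as $U-\E U$. Let $F$ be a polynomial on $\C^N\simeq\Rm^{2N}$, or let $F(U)=\exp(i\Re\sum_jc_jU_j)$ with $c\in\C^N$. For all $Z>0$ and $0<\gamma<\gamma_d:=\min(1,d/2)$,
\[
 \big|\E F(U)-\E F(\E U+G)\big|\le C\eps^\gamma,
\]
where $C$ is independent of $\eps$, of $z\in[0,Z]$ and of $y_1,\dots,y_N\in\Rm^d$.
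\end{theorem}

We also recover the remaining main results of \cite{BN}. Set $I^\eps=|\phi^\eps|^2$ and $I_2(z,r)=M_{1,1}(z,r,x,x)$. By \eqref{eq:Mdif}, $I_2=\sum_\sm|\sff_\sm|^2$ when $\beta>1$. When $\beta=1$, $I_2$ solves $\partial_{z^3}I_2+\frac1{24}\nabla_r\cdot\Gamma\nabla_rI_2=0$ with that initial value.

\begin{corollary}[Scintillation and self-averaging]\label{cor:scint}
In the diffusive regime, $I^\eps(z,r,x)$ converges in distribution, and with all its moments, to an exponential variable of mean $I_2(z,r)$. In particular $\Var I^\eps/(\E I^\eps)^2\to1$ wherever $I_2>0$. If $D_\eps$ is a cube centered at $0$ with side $a_\eps\gg\eps^\beta\eta$, then
\[
 \frac1{|D_\eps|}\int_{D_\eps}\big[I^\eps(z,r+r',x)-I_2(z,r+r')\big]dr'\to0\quad\mbox{in }L^2(\Omega).
\]
\end{corollary}

\begin{theorem}[Tightness and convergence of processes]\label{thm:tight}
Assume $|k|^{2\alpha}\hat R(k)\in L^1$, with $\alpha\in(0,1]$ in the kinetic regime and $\alpha=1$ in the diffusive regime. Take $\alpha_0=\alpha$ in the first case and any $\alpha_0\in(0,1)$ in the second. For all $Z>0$ and integers $n\ge1$,
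\begin{equation}\label{eq:tight}
 \sup_{0\le z\le Z}\E|\phi^\eps(z,r,x+h)-\phi^\eps(z,r,x)|^{2n}\le C|h|^{2n\alpha_0},\qquad|h|\le1,
\end{equation}
uniformly in $\eps,r,x$. The limits in Theorems \ref{thm:kin} and \ref{thm:dif} then hold for the processes indexed by $x$, in the space $C^{0,\alpha_-}(\Rm^d)$ equipped with the H\"older norms on compact sets, for every $0<\alpha_-<\alpha_0$.
\end{theorem}

\paragraph{Main steps of the proof.}
Fix $z$, and let $v_t$ be the conditional expectation of $u^\eps(z)$ given the medium up to distance $t$. A wave scattered at $t$ with wave vector $k$ is displaced by $\ell_tk$ when it reaches $z$, where $\ell_t=\eta(z-t)/(k_0\eps)$ is large. The bracket of the martingale $t\mapsto v_t(x)$ therefore grows at a rate that is a quadratic form of $v_t$ with norm of order $\ell_t^{-d}$. The variance of a quadratic form is controlled by its norm and by the $L^p$ norm of the field (Lemma \ref{lem:var}). For large $p$, the latter costs only a small power of $\eps^{-1}$ (Lemma \ref{lem:Lp}). So the bracket is nearly deterministic, and the martingale is nearly Gaussian (Proposition \ref{prop:clt}). Circular symmetry and the form of the covariance are statements about second moments (Lemmas \ref{lem:circ} and \ref{lem:cov}).

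\section{Martingale formulation and first and second statistical moments}\label{sec:moments}

We write $u_t=u^\eps(t,\cdot)$, denote the $L^p(\Rm^d)$ norm by $\|\cdot\|_p$, fix $0<z\le Z$, and set
\[
 \lambda=\frac{\eta}{k_0\eps},\qquad\sigma=\frac{k_0^2R(0)}{4\eta^2},\qquad S_t=e^{i\lambda t\Delta/2},\qquad\ell_t=\lambda(z-t),\qquad
 \rho(x)=\frac{R(x)}{R(0)}=\int e^{ik\cdot x}\nu(dk).
\]
Here $\nu$ is an even probability measure with a bounded density. Constants $C$ never depend on $\eps$, on $t\le z\le Z$, or on spatial points. The notation $a\lesssim a'$ means $a\le Ce^{C\sigma}a'$. Such factors are harmless, since in both regimes
\begin{equation}\label{eq:loss}
 e^{C\sigma}\le C_\kappa\eps^{-\kappa}\quad\mbox{for every }\kappa>0.
\end{equation}
We have $\sigma\lesssim1$ and $\lambda^{-1}\lesssim\eps$. All our error terms come from the integral
\begin{equation}\label{eq:gain}
 \int_0^z\min(1,\ell_t^{-d/2})\,dt\le\int_0^z\ell_t^{-\gamma}dt\lesssim\eps^\gamma,\qquad0<\gamma<\gamma_d.
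\end{equation}

\subsection{The martingale}\label{sec:mart}

Choose an orthonormal basis $(a_n)$ of $L^2(\nu)$ with $a_n(-k)=\overline{a_n(k)}$. The functions $e_n(x)=\int a_n(k)e^{ik\cdot x}\nu(dk)$ are real, and $\sum_ne_n(x)e_n(y)=\rho(x-y)$ by Parseval's identity. We may thus represent the medium as $B(t,x)=\sqrt{R(0)}\sum_ne_n(x)w_n(t)$, with independent standard Brownian motions $w_n$. Define
\[
 v_t=e^{-\sigma(z-t)/2}S_{z-t}u_t,\qquad0\le t\le z.
\]
The mild form of \eqref{eq:IS} then reads
\begin{equation}\label{eq:v}
 v_t=v_0+\sum_n\int_0^tE_n(s)v_s\,dw_n(s),\qquad E_n(s)=i\sqrt\sigma\,S_{z-s}\,e_n\,S_{s-z}.
\end{equation}
In particular $v_z=u_z$ and $v_0=\E u_z$. Since $\sum_n\|E_n(s)f\|_2^2=\sigma\|f\|_2^2$, this linear equation has a unique solution, which is the mean square limit of its Picard iterates. The $E_n(s)$ are skew-adjoint, so It\^o's formula gives $\|v_t\|_2^2=e^{\sigma t}\|v_0\|_2^2$ almost surely. By \eqref{eq:u0},
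\begin{equation}\label{eq:v0}
 \|v_0\|_\infty\le\|\hat v_0\|_1\le Ce^{-\sigma z/2},\qquad\|v_0\|_2^2\le C\eps^{-\beta d}.
\end{equation}

One checks on plane waves that $S_{z-s}e^{ik\cdot x}S_{s-z}f(x)=e^{ik\cdot x-i\ell_s|k|^2/2}f(x-\ell_sk)$. Hence
\begin{equation}\label{eq:En}
 E_n(s)f(x)=i\sqrt\sigma\int a_n(k)\,e^{ik\cdot x-i\ell_s|k|^2/2}f(x-\ell_sk)\,\nu(dk).
\end{equation}
Because $\nu$ has a bounded density, for $s<z$ and every $x$ we have
\begin{equation}\label{eq:disp}
 \int|f(x-\ell_sk)|^2\nu(dk)\le C\ell_s^{-d}\|f\|_2^2.
\end{equation}
So \eqref{eq:En} makes sense at every $x$ for $f\in L^2$, and Parseval's identity in $L^2(\nu)$ gives
\begin{align}
 \sum_nE_n(s)f(x)\,\overline{E_n(s)f(y)}&=\sigma\int e^{ik\cdot(x-y)}f(x-\ell_sk)\overline{f(y-\ell_sk)}\,\nu(dk),\label{eq:br1}\\
 \sum_nE_n(s)f(x)\,E_n(s)f(y)&=-\sigma\int e^{ik\cdot(x-y)-i\ell_s|k|^2}f(x-\ell_sk)f(y+\ell_sk)\,\nu(dk).\label{eq:br2}
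\end{align}
The second identity uses $a_n(-k)=\overline{a_n(k)}$.

We define $v_t(x)$ for every $x$ by evaluating $v_0$ and the integrands in \eqref{eq:v} at $x$. By \eqref{eq:disp} and \eqref{eq:br1}, this is a continuous martingale for $t<z$, and the next lemma extends it to $t=z$. By the stochastic Fubini theorem, it is a version of the $L^2$-valued solution.

\begin{lemma}[A priori bounds]\label{lem:Lp}
For $2\le p<\infty$ and $0\le t\le z$,
\[
 \sup_x\nO{v_t(x)}p\lesssim1,\qquad\E\|u_t\|_p^p\lesssim\eps^{-\beta d}.
\]
\end{lemma}
\begin{proof}
Let $\psi_t(x)=\nO{v_t(x)}p^2$. The BDG inequality, \eqref{eq:br1} with $y=x$, and Minkowski's inequality give
\begin{equation}\label{eq:bdg}
 \psi_t(x)\le2|v_0(x)|^2+C_p\sigma\int_0^t\int\psi_s(x-\ell_sk)\,\nu(dk)\,ds.
\end{equation}
Averaging over translates does not increase any $L^q$ norm, so
\[
 \|\psi_t\|_q\le2e^{C_p\sigma t}\|v_0\|_{2q}^2,\qquad1\le q\le\infty.
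\]
No finiteness needs to be assumed here. Consecutive Picard iterates are also related by \eqref{eq:bdg}, so they satisfy this bound by induction, and Fatou's lemma passes it to the limit.

The case $q=\infty$ and \eqref{eq:v0} give the first claim for almost every $x$, and then \eqref{eq:bdg} gives it for every $x$. The case $q=p/2$, $t=z$ gives $\E\|u_z\|_p^p\lesssim\|v_0\|_\infty^{p-2}\|v_0\|_2^2\lesssim\eps^{-\beta d}$. This is the second claim, since $z\le Z$ is arbitrary.
\end{proof}

\subsection{First and second moments}

Write $\tilde u_z=u_z-\E u_z$. The following estimate is responsible for circular symmetry.

\begin{lemma}\label{lem:circ}
For $0<\gamma<\gamma_d$, we have $\sup_{x,y}|\E\,\tilde u_z(x)\tilde u_z(y)|\le C\eps^\gamma$.
\end{lemma}
\begin{proof}
By It\^o's isometry and \eqref{eq:br2}, the bounded function $P_t(x,y)=\E v_t(x)v_t(y)$ solves
\[
 P_t=P_0-\sigma\int_0^tT_sP_s\,ds,\qquad T_sP(x,y)=\int e^{ik\cdot(x-y)-i\ell_s|k|^2}P(x-\ell_sk,y+\ell_sk)\,\nu(dk).
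\]
The operator $T_s$ is an average of modulated translations, so it increases neither $\sup|P|$ nor $\|\hat P\|_1$. The equation therefore has only one bounded solution, and solving it by iteration gives $\|\hat P_t\|_1\le e^{\sigma t}\|\hat v_0\|_1^2\le C$.

On the plane wave $e^{i\xi\cdot x+i\zeta\cdot y}$, $T_s$ acts as multiplication by $(e^{i\ell_s\Delta}\rho)(x-y-\ell_s(\xi-\zeta))$. This factor has modulus at most $1$, and at most $(4\pi\ell_s)^{-d/2}\|\rho\|_1$ by the explicit kernel of $e^{i\ell_s\Delta}$. Superposing plane waves, we get $\sup|T_sP_s|\le C\min(1,\ell_s^{-d/2})$. The quantity to be bounded is $P_z-P_0$, so \eqref{eq:gain} with a slightly larger exponent and \eqref{eq:loss} conclude the proof.
\end{proof}

The other moments are explicit, as is well known \cite{GS14,BN}. We include the calculation.

\begin{lemma}[Limits of the mean and covariance]\label{lem:cov}
Fix $z>0$ and $x,y\in\Rm^d$. The covariance of $\phi^\eps(z,r,x)$ and $\phi^\eps(z,r,y)$ converges, uniformly in $r$, to \eqref{eq:Mkin} in the kinetic regime and to \eqref{eq:Mdif} in the diffusive regime. The mean $\E\phi^\eps$ tends to $0$ uniformly in the diffusive regime. It tends to $e^{-k_0^2R(0)z/8}\,\sff(r)$ in the kinetic regime when $u_0^\eps(x)=\sff(\eps^\beta x)$.
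\end{lemma}
\begin{proof}
Since $\E u_z=e^{-\sigma z/2}S_zu_0^\eps$,
\begin{equation}\label{eq:mean}
 \E\phi^\eps(z,r,x)=e^{-\sigma z/2}\sum_\sm\int\hat\sff_\sm(\xi)e^{i\Theta_\sm(x,\xi)}\frac{d\xi}{(2\pi)^d},
\end{equation}
where $\Theta_\sm(x,\xi)=(\sk_\sm+\eps^\beta\xi)\cdot(\eps^{-\beta}r+\eta x)-\frac{\lambda z}2|\sk_\sm+\eps^\beta\xi|^2$. The claims on the mean follow, because $\sigma\to\infty$ in the diffusive regime and $\Theta_\sm\to\xi\cdot r$ when $\sk_\sm=0$.

By \eqref{eq:br1}, $\mu_t(x,y)=\E v_t(x)\overline{v_t(y)}$ is the unique bounded solution of
\[
 \mu_t(x,y)=\mu_0(x,y)+\sigma\int_0^t\int e^{ik\cdot(x-y)}\mu_s(x-\ell_sk,y-\ell_sk)\,\nu(dk)\,ds.
\]
For the initial value $e^{i\xi\cdot x-i\zeta\cdot y}$, the solution is $e^{i\xi\cdot x-i\zeta\cdot y}\exp\big(\sigma\int_0^t\rho(y-x+\ell_s(\xi-\zeta))ds\big)$. By superposition, $m^\eps_{1,1}(x,y):=\E\phi^\eps(z,r,x)\overline{\phi^\eps(z,r,y)}$ equals
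\begin{equation}\label{eq:m11}
 \sum_{\sm,\sn}\iint\hat\sff_\sm(\xi)\overline{\hat\sff_\sn(\zeta)}\,e^{i\Theta_\sm(x,\xi)-i\Theta_\sn(y,\zeta)}K_\eta\Big(y-x,\ \eps^{\beta-1}(\xi-\zeta)+\frac{\sk_\sm-\sk_\sn}\eps\Big)\frac{d\xi\,d\zeta}{(2\pi)^{2d}}.
\end{equation}
By \eqref{eq:mean}, the covariance is the same expression with $K_\eta-e^{-\sigma z}$ in place of $K_\eta$. This factor is bounded by $1$, so dominated convergence applies in $(\xi,\zeta)$.

If $\sm\ne\sn$, the factor is $e^{-\sigma z}(e^{\sigma J}-1)$ with $J=\int_0^z\rho\big(\lambda s(\sk_\sm-\sk_\sn)+O(1)\big)ds$. Since $\lambda\to\infty$ and $\rho$ vanishes at infinity, $J\to0$. The factor thus tends to $0$, whether $\sigma$ is constant or diverges.

If $\sm=\sn$, the factor tends to $K_1(y-x,b(\xi-\zeta))-e^{-\sigma z}$ in the kinetic regime and to $K_0(y-x,b(\xi-\zeta))$ in the diffusive regime. The phase is
\[
 \Theta_\sm(x,\xi)-\Theta_\sm(y,\zeta)=\eta\,\sk_\sm\cdot(x-y)+(\xi-\zeta)\cdot\big(r-\eta\eps^{\beta-1}z\sk_\sm/k_0\big)+o(1),
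\]
with a remainder independent of $r$. Setting $\theta=\xi-\zeta$ and using $\int\hat\sff_\sm(\zeta+\theta)\overline{\hat\sff_\sm(\zeta)}\,d\zeta=(2\pi)^d\,\widehat{|\sff_\sm|^2}(\theta)$ gives \eqref{eq:Mkin} and \eqref{eq:Mdif}.
\end{proof}

\section{Self-averaging of the bracket and the Gaussian summation rule}\label{sec:bracket}

\subsection{Variance of quadratic forms}

Let $H$ denote $L^2(\Rm^d;\C)$ viewed as a {\em real} Hilbert space, with $\langle f,g\rangle=\Re\int f\bar g$. Quadratic forms on $H$ may contain products $f(x)f(y)$ as well as $f(x)\overline{f(y)}$, so both kinds are estimated at once.

\begin{lemma}\label{lem:var}
Let $A$ be a deterministic, bounded, symmetric, nonnegative operator on $H$. Let $t\le z$ and $Q=\langle Av_t,v_t\rangle$. For every $4\le p<\infty$, with constants independent of $A$,
\[
 \Var Q\lesssim\eps^{-2\beta d/p}\,\|A\|\,\nO Q2.
\]
\end{lemma}
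\begin{proof}
Define operators $A_s$ on $H$, for $0\le s\le t$, by the backward equation
\[
 A_s=A+\int_s^t\sum_nE_n(s')^*A_{s'}E_n(s')\,ds',
\]
where sum and integral converge strongly. The map $A\mapsto\sum_nE_n^*AE_n$ preserves nonnegativity and has norm at most $\sigma$. Iteration therefore gives a strongly $C^1$ solution with $A_s\ge0$ and $\|A_s\|\le e^{\sigma z}\|A\|$. The equation is chosen to cancel the drift in It\^o's formula for $Y_s=\langle A_sv_s,v_s\rangle$, which reads
\[
 dY_s=2\sum_n\langle A_sv_s,E_n(s)v_s\rangle\,dw_n(s).
\]
Thus $Y$ is a bounded martingale with $Y_t=Q$ and $Y_0=\E Q$.

To bound its bracket, put $f=S_{s-z}v_s$ and $g=S_{s-z}A_sv_s$. Then $|f|\le|u_s|$ pointwise, and $\|g\|_2^2=\|A_sv_s\|_2^2\le\|A_s\|Y_s$ because $A_s\ge0$. By unitarity of $S_{s-z}$ and the Cauchy-Schwarz and H\"older inequalities,
\begin{align*}
 \sum_n\langle A_sv_s,E_n(s)v_s\rangle^2&\le\sigma\sum_n\Big|\int e_nf\bar g\Big|^2=\sigma\iint\rho(x-y)\,(f\bar g)(x)\,(\bar fg)(y)\,dx\,dy\\
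 &\le\sigma\iint|\rho(x-y)|\,|f(x)|^2|g(y)|^2dx\,dy\ \le\ \sigma\|\rho\|_{p/(p-2)}\|u_s\|_p^2\,\|A_s\|\,Y_s.
\end{align*}
The norm of $\rho$ is finite since $\rho\in L^1\cap L^\infty$. It\^o's isometry now gives
\[
 \Var Q\lesssim\|A\|\int_0^t\E\big[Y_s\|u_s\|_p^2\big]ds\le\|A\|\int_0^t\nO{Y_s}2\,\big(\E\|u_s\|_p^p\big)^{2/p}ds.
\]
We conclude with $\nO{Y_s}2\le\nO Q2$ and Lemma \ref{lem:Lp}.
\end{proof}

\subsection{Gaussian approximation in the physical variables}

\begin{proposition}\label{prop:clt}
Fix $c\in\C^N$, and let $X=\Re\sum_jc_j\tilde u_z(y_j)$ and $V=\E X^2$. Let $\mathcal N$ be a standard real normal variable, and let $g(x)$ be $e^{ix}$ or a polynomial. For $0<\gamma<\gamma_d$,
\[
 \big|\E g(X)-\E g(\sqrt V\mathcal N)\big|\le C\eps^\gamma.
\]
\end{proposition}
\begin{proof}
The martingale $X_t=\Re\sum_jc_j(v_t(y_j)-v_0(y_j))$ goes from $0$ to $X$. Its bracket is $\int_0^tQ_s\,ds$, where $Q_t=q_t(v_t)$ and, by \eqref{eq:br1},
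\[
 q_t(f):=\sum_n\Big(\Re\sum_jc_jE_n(t)f(y_j)\Big)^2\le\sigma|c|^2\sum_j\int|f(y_j-\ell_tk)|^2\nu(dk).
\]
We use this inequality twice. With Lemma \ref{lem:Lp}, it shows that every moment of $Q_t$ is $\lesssim1$. With \eqref{eq:disp}, it shows that $q_t$ is a nonnegative quadratic form on $H$ of norm $\lesssim\ell_t^{-d}$. Applying Lemma \ref{lem:var} when $\ell_t\ge1$ and the moment bound otherwise, we obtain for every $p\ge4$ that
\begin{equation}\label{eq:conc}
 \nO{Q_t-\E Q_t}2\lesssim\eps^{-\beta d/p}\min(1,\ell_t^{-d/2}).
\end{equation}

The rest is Lindeberg's interpolation in continuous time. The function $\chi(x,a)=\E g(x+\sqrt a\,\mathcal N)$ is either $e^{ix-a/2}$ or a polynomial in $(x,a)$, and it solves $\partial_a\chi=\frac12\partial_x^2\chi$. Let $V_t=\int_t^z\E Q_s\,ds$, so that $V_0=V$ and $V_z=0$. All moments of $X_t$ and $Q_t$ are $\lesssim1$, and $V_t\lesssim1$. Hence the stochastic integral in It\^o's formula for $\chi(X_t,V_t)$ has mean zero, and
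\[
 \E g(X)-\E g(\sqrt V\mathcal N)=\frac12\int_0^z\E\big[\partial_x^2\chi(X_t,V_t)\,(Q_t-\E Q_t)\big]dt,\qquad\nO{\partial_x^2\chi(X_t,V_t)}2\lesssim1.
\]
Choose $\gamma'\in(\gamma,\gamma_d)$, and then $p\ge4$ with $\beta d/p<\gamma'-\gamma$. By the Cauchy-Schwarz inequality, \eqref{eq:conc} and \eqref{eq:gain}, the modulus of the integral is $\lesssim\eps^{\gamma'-\beta d/p}$. It is therefore at most $C\eps^\gamma$ by \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
With $X$ as above,
\[
 V=\frac12\sum_{j,l}c_j\overline{c_l}\,\E\,\tilde u_z(y_j)\overline{\tilde u_z(y_l)}+\frac12\Re\sum_{j,l}c_jc_l\,\E\,\tilde u_z(y_j)\tilde u_z(y_l).
\]
The first term is the variance of the centered Gaussian variable $X'=\Re\sum_jc_jG_j$, and it is at most $C$ by \eqref{eq:m11}. The second term is $O(\eps^\gamma)$ by Lemma \ref{lem:circ}. Since $\chi(0,a)$ is smooth in $a$, Proposition \ref{prop:clt} gives $|\E g(X)-\E g(X')|\le C\eps^\gamma$.

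The choice $g(x)=e^{ix}$ proves the theorem for exponential $F$. If $F$ is a polynomial, then $F(\E U+\cdot)$ is a polynomial whose coefficients are bounded, by \eqref{eq:v0}. Every monomial on $\Rm^{2N}$ is a linear combination of powers of real linear forms, so the choices $g(x)=x^n$ finish the proof.
\end{proof}

\section{Limiting statistics in the scintillation regime}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{thm:kin} and \ref{thm:dif}]
Let $\Sigma_{jl}$ be $\widetilde M_{1,1}(z,r,x_j,x_l)$ or $M_{1,1}(z,r,x_j,x_l)$, according to the regime. Theorem \ref{thm:approx} at the points $y_j=\eps^{-\beta}r+\eta x_j$ and Lemma \ref{lem:cov} give, for every $c\in\C^N$,
\[
 \E\exp\Big(i\Re\sum_jc_j(\Phi^\eps_j-\E\Phi^\eps_j)\Big)\to\exp\Big(-\frac14\sum_{j,l}c_j\overline{c_l}\,\Sigma_{jl}\Big).
\]
The limit is the characteristic function of the circularly symmetric Gaussian vector with covariance $\Sigma$. L\'evy's continuity theorem and the limits of the mean in Lemma \ref{lem:cov} give both theorems.
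\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scint}]
The squared modulus of a circularly symmetric Gaussian variable is exponential. The statements on the law and moments of $I^\eps$ thus follow from Theorems \ref{thm:dif} and \ref{thm:approx} and Lemma \ref{lem:cov}.

The mean of the spatial average tends to $0$ because Lemma \ref{lem:cov} is uniform in $r$. For its variance, let $\tau=(r_2-r_1)/(\eps^\beta\eta)$. Theorem \ref{thm:approx} for polynomials of degree at most four, the decay of $\E\phi^\eps$, and \eqref{eq:m11} give
\[
 \big|\operatorname{Cov}\big(I^\eps(z,r_1,x),I^\eps(z,r_2,x)\big)\big|\le C\sup_\theta K_\eta(\tau,\theta)^2+o(1),
\]
uniformly in $r_1,r_2$. Since $\nu$ has a density, $R(y)<R(0)$ for $y\ne0$. Together with Hypothesis \ref{hyp:R}, this gives $R(0)-R(y)\ge c_0\min(1,|y|^2)$ for some $c_0>0$. Projecting on the direction of $\tau$ shows that $|\tau+s\theta/k_0|\ge|\tau|/2$ on at least a third of $[0,z]$, for any $\theta$. Hence $K_\eta(\tau,\theta)\le\exp(-c_1z\min(\eta^{-2},|\tau|^2))$ with $c_1>0$. The average of this bound over $(r_1,r_2)\in(r+D_\eps)^2$ tends to $0$ when $a_\eps\gg\eps^\beta\eta$.
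\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $\delta f(x)=f(x+h)-f(x)$. As in \cite{BN}, we treat small and large increments separately in the diffusive regime.

\emph{A direct bound.} By \eqref{eq:En} and Parseval's identity,
\[
 \sum_n|\delta(E_n(s)f)(x)|^2=\sigma\int\big|e^{ik\cdot h}\delta f(x-\ell_sk)+(e^{ik\cdot h}-1)f(x-\ell_sk)\big|^2\nu(dk).
\]
We have $\int|e^{ik\cdot h}-1|^2\nu(dk)\le C|h|^{2\alpha}$ by assumption, and $\|\delta v_0\|_\infty\le C|h|$ by \eqref{eq:u0}. The quantity $\omega_t=\sup_x\nO{\delta v_t(x)}{2n}^2$ is finite by Lemma \ref{lem:Lp}. That lemma and the argument for \eqref{eq:bdg} give
\[
 \omega_t\le Ce^{C\sigma}|h|^{2\alpha}+C\sigma\int_0^t\omega_s\,ds.
\]
By Gr\"onwall's inequality, $\omega_z\lesssim|h|^{2\alpha}$. Using this with $\eta h$ in place of $h$, we obtain
\begin{equation}\label{eq:crude}
 \E|\delta\phi^\eps|^{2n}\le Ce^{C\sigma}|h|^{2n\alpha}.
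\end{equation}
This proves \eqref{eq:tight} in the kinetic regime. In the diffusive regime it proves \eqref{eq:tight} when $|h|^{2n}\le\eps^{1/3}$, since \eqref{eq:loss} then gives $e^{C\sigma}\le C'|h|^{-2n(1-\alpha_0)}$.

\emph{Larger increments in the diffusive regime.} Suppose $|h|^{2n}\ge\eps^{1/3}$. The moments of a Gaussian variable are controlled by its second moment, so Theorem \ref{thm:approx} with $\gamma=1/3$ yields
\[
 \E|\delta\phi^\eps|^{2n}\le C\big(\E|\delta\phi^\eps|^2\big)^n+C|h|^{2n}.
\]
Write $K_\eta=e^{-\Psi}$. By \eqref{eq:K}, $\Psi\ge0$ and $|\nabla_\tau^2\Psi|\le\frac14k_0^2Z\|\nabla^2R\|_\infty<\infty$. Taylor's formula for a nonnegative function with bounded Hessian gives $|\nabla_\tau\Psi|^2\le C\Psi$. The first two $\tau$-derivatives of $K_\eta$ are therefore bounded uniformly in $\eta,\tau,\theta$. The phase $\Theta_\sm$ is affine in $x$ with $|\nabla_x\Theta_\sm|\le C(1+|\xi|)$, so differentiating \eqref{eq:m11} gives $|\nabla_x\nabla_ym^\eps_{1,1}|\le C$. Thus
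\[
 \E|\delta\phi^\eps|^2=\int_0^1\!\!\int_0^1(h\cdot\nabla_x)(h\cdot\nabla_y)m^\eps_{1,1}(x+sh,x+s'h)\,ds\,ds'\le C|h|^2,
\]
which completes the proof of \eqref{eq:tight}.

Finally, $\E|\phi^\eps|^{2n}\le C$ by Theorem \ref{thm:approx} and \eqref{eq:m11}. By Kolmogorov's criterion \cite[Section 1.4]{Kunita}, fields that satisfy this bound and \eqref{eq:tight} have versions that are tight in $C^{0,\alpha_-}$ on every ball, provided $\alpha_-<\alpha_0-d/(2n)$. The same bounds hold for $\phi^\eps-\E\phi^\eps$ by Jensen's inequality. Since $n$ is arbitrary, convergence of the finite dimensional distributions implies convergence of the processes.
\end{proof}

\paragraph{Comparison with earlier proofs.}
The proof in \cite{BN} approximates the solution operator of each moment equation by a sum over partial pairings. It identifies the remainder through a combinatorial cancellation, bounds two families of oscillatory terms by separate singular integral estimates, and passes to centered moments by inclusion-exclusion. Here Lemmas \ref{lem:Lp}, \ref{lem:circ} and \ref{lem:var} and Proposition \ref{prop:clt} take the place of that analysis, and the sum over pairings is a consequence of Gaussianity. For tightness, one Gr\"onwall inequality replaces the hierarchy of equations for moments of increments.

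The martingale method of \cite{GK} still requires an expansion of fourth moments. Lemma \ref{lem:var} removes this step, because it uses only the operator norm of the bracket, and that norm is given by the change of variables \eqref{eq:disp}. The proof of Theorem \ref{thm:approx} exploits oscillations only once, through the free Schr\"odinger kernel in Lemma \ref{lem:circ}.

\paragraph{Extensions and limitations.}
Theorem \ref{thm:approx} uses the incident beam only through \eqref{eq:v0}, and the scaling only through $\eta\le1$ and \eqref{eq:loss}. For small $\eps$, it therefore holds for any deterministic beam with $\|\hat u_0^\eps\|_1$ bounded and $\|u_0^\eps\|_2$ at most a power of $\eps^{-1}$, and for any $\eta\le1$ with $\eta^{-2}=o(\ln\eps^{-1})$. Theorem \ref{thm:dif} holds for all such $\eta$ that tend to $0$.

The moment method also yields a total variation estimate for the moment equations with arbitrary measures as data \cite[Theorem 4.2]{BN}. That estimate is the tool of the original proof, and we neither need nor reprove it. Our argument also relies on the medium being white in $z$, so it does not cover the model of \cite{BNpar}.

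\end{document}
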